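# A short proof of the clustering theorem for random XORSAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achlioptas and Molloy proved that, away from the 2-core threshold, the solutions of random $k$-XORSAT form clusters that are $O(\log n)$-connected and $\Omega(n)$-separated. They also proved that every vertex outside the $r$-core of a random hypergraph can be removed in $O(\log n)$ peeling steps. We give a short, self-contained proof of both theorems at full strength. The main step runs the peeling process backwards as a Pólya-type urn, which one supermartingale controls.

## 1. Introduction

Let $H_k(n,p)$ be the random $k$-uniform hypergraph on $[n]$ with edge probability $p=c/n^{k-1}$, where $c>0$ is fixed. "Whp" means with probability tending to 1. Unless stated otherwise, constants depend only on $c,k,r$.

The *$r$-core* is what remains after repeatedly deleting a vertex of degree less than $r$, together with its edges. The *depth* of a vertex outside the core is the length of a shortest sequence of such deletions that ends with it. Put
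$$\psi(\lambda)=\Pr(\mathrm{Po}(\lambda)\ge r-1),\qquad c^*_{k,r}=(k-1)!\,\inf_{\lambda>0}\frac{\lambda}{\psi(\lambda)^{k-1}}.$$

A *solution* is a vector $y\in\mathbb F_2^n$ with $\sum_{v\in e}y_v=0$ for every edge $e$. Any other consistent right-hand side only translates the solution set.

A *core flippable cycle* is a cyclic sequence $e_1,v_1,\dots,e_t,v_t$ of distinct edges and vertices of the 2-core in which each $v_i$ has core degree two, its two core edges being $e_i$ and $e_{i+1}$. Let $F$ be the set of vertices on such cycles. Two solutions are in the same *cluster* if they agree on every 2-core vertex outside $F$.

**Theorem A** ([1, Theorems 1–3]). *Let $k\ge3$ and $c\ne c^*_{k,2}$. There are $\alpha,Q>0$ such that, for any $\xi(n)\to\infty$, the following hold whp.*

*(a) Solutions in different clusters differ on more than $\alpha n$ core vertices, and $|F|\le\xi(n)$.*

*(b) Any two solutions in the same cluster are joined by a sequence of solutions in that cluster, with consecutive ones differing on at most $Q\log n$ vertices.*

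**Theorem B** ([1, Theorem 4]). *Let $k,r\ge2$ and $c\ne c^*_{k,r}$. There is $Q$ such that whp every vertex outside the $r$-core has depth at most $Q\log n$.*

### Previous work

The clustering picture is due to Cocco, Dubois, Mandler and Monasson [4] and to Mézard, Ricci-Tersenghi and Zecchina [10]. Achlioptas and Molloy [1] proved Theorems A and B. Independently, Ibrahimi, Kanoria, Kraning and Montanari [9] proved clustering with steps of size $(\log n)^{O(1)}$, together with a conductance bound. Ayre, Coja-Oghlan, Gao and Müller [2] extended clustering to all finite fields. Gao and Molloy [7, 8] studied densities $n^{-\delta}$ above the threshold and obtained depth $n^{\Theta(\delta)}$.

The simplest proof of Theorems A and B that I know of is the original one. It starts from known results on the size and degrees of the core. Above the threshold it enumerates "deletion trees" by degree sequence, with a second count for trees attached to cycles. Below the threshold it adapts the Molloy–Reed criterion to hypergraphs. Both cases need a lemma on the growth of neighbourhoods. For separation it contracts and counts "2-linked paths", and proves that flippable cycles are disjoint.

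### What is new

The theorems are not new. The contribution is a proof that needs none of the ingredients in the last paragraph.

When a vertex's degree falls below $r$, one particular incidence is responsible. Following these incidences back from a vertex deleted in round $i$ gives a path of $i$ vertices. All branching in the dependencies comes from incidences that were lost earlier. Those do not influence the peeling, so they are conditionally independent and uniform. Revealed backwards in time, they drive an urn whose final size is bounded in a few lines (Lemma 2). This one lemma serves above the threshold, below it, and for the flippable cycles.

Several ideas are borrowed.

- Conditioning on the peeling rounds and exploring them backwards is due to Gao and Molloy [7, 8]. Lemma 1 is a variant of their exposure. The decomposition into paths and the urn bound are the new steps.
- The recursion in Lemma 3 is standard [11, 12].
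- The branching parameter in Lemma 4, the passage to small components in Lemma 5, the cycle count and the final back-substitution come from [1]. The geometric decay in Lemma 4 is noted in [7, 8].
- The separation argument is a weight-enumerator estimate of the kind used for LDPC codes [5].

For $k=r=2$ and $c<c^*_{2,2}=1$, Theorem B is immediate from the Erdős–Rényi theorem [6] that all components of $G(n,c/n)$ then have $O(\log n)$ vertices whp. We exclude this case from now on. It plays no part in Theorem A.

## 2. The model and the peeling process

Put $d=c/(k-1)!$. Take $m$ labelled edges, where $km/n\to d$, and give each edge $k$ *slots*. Place an independent uniform vertex $x(s)\in[n]$ in each slot $s$, and call the result $H$. Degrees count slots, and in this model we allow flippable cycles of length one.

The probability that $H$ is *simple*, meaning that no edge repeats a vertex and no two edges coincide, is
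$$\prod_{i<k}\Big(1-\frac in\Big)^m\prod_{j<m}\Big(1-j\Big/\binom nk\Big)=\Omega(1).$$
Given that it is simple, $H$ is a uniform hypergraph with $m$ edges. The hypergraph $H_k(n,p)$ has $(d/k+o(1))n$ edges whp and is uniform given their number. So whp statements about $H$ transfer to $H_k(n,p)$.

Let $H_0=H$. *Round $i$* deletes all vertices of degree less than $r$ in $H_{i-1}$, with their edges, and leaves $H_i$. Write $\deg_i$ for degree in $H_i$, and $H_\infty$ for the core. A vertex of $H_i$ is *heavy* if $\deg_i v\ge r$, and *light* otherwise.

**Levels.** The *level* $\ell$ of a vertex or edge is the round in which it is deleted, or $\infty$ if it is in the core. A slot has the level of its edge. Then
$$\ell(e)=\min_{v\in e}\ell(v),\qquad \ell(v)=1+\big(r\text{th largest level of a slot at }v\big),\tag{1}$$
where the bracket is $0$ if $v$ has fewer than $r$ slots.

These equations have only one solution with values in $\{1,2,\dots,\infty\}$. Indeed, the edges of level less than $i$ determine the vertices of level at most $i$, and these determine the edges of level at most $i$.

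**Uniformity.** Let $\mathcal F_i$ record the edge labels and vertex degrees of $H_0,\dots,H_i$, where $i\le\infty$. Permuting the values of $x$ among the slots of $H_i$ changes none of this information. So, given $\mathcal F_i$, the hypergraph $H_i$ follows the configuration model [3]: each vertex $v$ has $\deg_i v$ *copies*, placed in the slots by a uniform bijection. In particular we may *expose* edges one at a time. To do so, remove any remaining copy, then draw and remove its $k-1$ partners one by one, uniformly from the remaining copies.

## 3. The backward urn

Order all slots by decreasing level, breaking ties by a fixed order. The $r$th slot at a vertex, if it exists, is its *trigger*. Its later slots are *spare*. The *pivot* $p(e)$ of an edge of finite level is its least-numbered vertex of level $\ell(e)$.

For every trigger or spare slot $s$ in an edge $e$ of finite level, draw an arc $x(s)\to p(e)$. By (1), arcs strictly decrease the level, and a trigger arc decreases it by exactly one. Let $R(A)$ be the set of vertices reachable from $A$, including $A$ itself. For $v$ outside the core,
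$$\operatorname{depth}(v)\le |R(v)|.\tag{2}$$
To see this, delete $R(v)$ in order of increasing level. When a vertex's turn comes, all but its first $r-1$ slots lie in edges whose pivots have already been deleted.

Fix an integer cut-off $B\ge0$, which may depend on $n$. Call the spare slots of level at most $B$ *hidden*, and all other slots *visible*. The *skeleton* consists of all levels, the set of hidden slots, and the values of $x$ on the visible slots. It determines the triggers and the core.

For a hidden slot $s$, let $U_s$ be the set of vertices whose trigger precedes $s$. Then $x(s)\in U_s$, and (1) gives
$$\{v:\ell(v)\ge \ell(s)+2\}\ \subseteq\ U_s\ \subseteq\ \{v:\ell(v)>\ell(s)\}.\tag{3}$$
In particular, a hidden slot never holds the pivot of its edge, so the skeleton also determines the pivots.

**Lemma 1.** *Given the skeleton, the values $x(s)$ in the hidden slots are independent, and $x(s)$ is uniform on $U_s$.*

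*Proof.* Since $x$ is uniform, it suffices to show that replacing each hidden $x(s)$ by an arbitrary element of $U_s$ preserves the skeleton.

Keep the old levels and the old order. Every vertex keeps its first $r$ slots, and a vertex with fewer than $r$ slots gains none. So the second equation in (1) still holds. By (3), a hidden slot of $e$ holds a vertex of level greater than $\ell(e)$, both before and after the change. So the first equation also still holds.

By uniqueness, the levels are unchanged. Hence so are the order, the triggers and the set of hidden slots. ∎

Let $C(A)$ be the set reachable from $A$ using only arcs of visible slots. It is determined by $A$ and the skeleton. If $\ell(v)\le B+1$, then all spare slots at $v$ are hidden. Therefore
$$\ell(v)\le B+1\quad\Longrightarrow\quad C(v)\text{ is a path of trigger arcs with exactly }\ell(v)\text{ vertices.}\tag{4}$$

**Lemma 2 (urn bound).** *Let $\gamma>0$, and put*
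$$W=\sum_{s\text{ hidden}}w_s,\qquad w_s=\frac{\mathrm e^{\gamma\ell(s)}}{\gamma\,|U_s|}.$$
*If the vertex set $A$ is determined by the skeleton, then with probability at least $1-n^{-2}$,*
$$|R(A)|\le \mathrm e^{W}\big(|C(A)|+2\gamma^{-1}\log n\big).$$

*Proof.* Condition on the skeleton. Reveal the hidden slots $s_1,\dots,s_T$ in order, so that their levels $\ell_1,\dots,\ell_T$ are non-increasing. Let $p_j$ be the pivot of the edge of $s_j$. Put $R_0=C(A)$ and
$$R_j=\begin{cases}R_{j-1}\cup C(p_j)&\text{if }x(s_j)\in R_{j-1},\\ R_{j-1}&\text{otherwise.}\end{cases}$$

The set $R_T$ is closed under visible arcs. It is also closed under hidden arcs. Indeed, vertices added at step $j$ or later have level at most $\ell_j<\ell(x(s_j))$. So if $x(s_j)\in R_T$, then $x(s_j)\in R_{j-1}$, and hence $p_j\in R_j$. Thus $R(A)\subseteq R_T$.

By (4) and Lemma 1, step $j$ adds at most $\ell_j$ vertices, and it adds any with conditional probability at most $|R_{j-1}|/|U_{s_j}|$. Put $\theta_j=\gamma\exp(-w_{s_1}-\dots-w_{s_j})$. Since $\theta_j\le\gamma$, convexity gives $\mathrm e^{\theta_j\ell_j}-1\le(\theta_j/\gamma)\mathrm e^{\gamma\ell_j}$. Therefore
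$$\begin{aligned}
\mathbb E\big[\mathrm e^{\theta_j|R_j|}\,\big|\,R_{j-1}\big]
&\le \mathrm e^{\theta_j|R_{j-1}|}\Big(1+\frac{|R_{j-1}|}{|U_{s_j}|}\big(\mathrm e^{\theta_j\ell_j}-1\big)\Big)\\
&\le \mathrm e^{\theta_j(1+w_{s_j})|R_{j-1}|}\ \le\ \mathrm e^{\theta_{j-1}|R_{j-1}|}.
\end{aligned}$$
So $\mathbb E\exp(\gamma\mathrm e^{-W}|R_T|)\le\exp(\gamma|C(A)|)$. Markov's inequality finishes the proof. ∎

To use the lemma we need a cut-off for which $W=O(1)$ and $|C(v)|=O(\log n)$. The next section supplies the estimates.

## 4. Estimates for the peeling process

Put $q_0=1$, $\lambda_i=dq_i^{k-1}$ and $q_{i+1}=\psi(\lambda_i)$. Then $\lambda_0=d$ and $\lambda_{i+1}=g(\lambda_i)$, where $g=d\psi^{k-1}$ is increasing and less than $d$. So $\lambda_i$ decreases to a fixed point $\mu\ge0$ of $g$.

**Lemma 3 (a fixed number of rounds).** *Fix $i\ge0$ and a function $f$ with $0\le f(j)\le4^j$ and $f(j)=0$ for $j<r$. Let $N_i$ be the number of slots of $H_i$. Then, in probability,*
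$$\frac{N_i}{n}\to\lambda_iq_i,\qquad \frac1n\sum_{v\in H_i}f(\deg_i v)\to\mathbb E f(\mathrm{Po}(\lambda_i)).$$

*Proof.* The fate of a vertex or edge during $i$ rounds depends only on a neighbourhood of bounded radius. Each vertex occupies $\mathrm{Bin}(km,1/n)$ slots. Breadth-first exposure therefore shows that the neighbourhoods of two given vertices, or two given edges, converge to independent rooted hypertrees in which each vertex has $\mathrm{Po}(d)$ child edges.

In such a tree, call every vertex *$0$-good*. Call a vertex *$(i+1)$-good* if at least $r-1$ of its child edges have only $i$-good children. By Poisson thinning and induction, a vertex is $i$-good with probability $q_i$, and it has $\mathrm{Po}(\lambda_i)$ child edges with only $i$-good children. Also by induction, being $i$-good means that the vertex would survive $i$ rounds if its parent edge were never deleted.

So a root edge survives $i$ rounds exactly when its $k$ vertices are $i$-good. This has probability $q_i^k$, and $dq_i^k=\lambda_iq_i$. Similarly, a root vertex has degree $j\ge r$ after $i$ rounds exactly when precisely $j$ of its edges have only $i$-good children.

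Chebyshev's inequality gives the first limit, and the second for bounded $f$. Truncation extends the second to the stated $f$, because $f(\deg_i v)^2\le16^{\deg_0v}$ and $\mathbb E\,16^{\deg_0v}\le\mathrm e^{15km/n}=O(1)$. ∎

For a degree sequence with sum $N$ and with $n_r$ vertices of degree $r$, define
$$\kappa=(k-1)(r-1)\,\frac{r\,n_r}{N}.$$

**Lemma 4 (above the threshold).** *If $c>c^*_{k,r}$, there are constants $\beta,\gamma,K>0$ and $\rho<1$ such that whp the core has at least $\beta n$ vertices, its degree sequence has $\kappa\le\rho$, and*
$$\sum_{e:\ \ell(e)<\infty}\mathrm e^{\gamma\ell(e)}\le Kn.\tag{5}$$

*Proof.* **The fixed point is attracting.** Since $c>c^*_{k,r}$, some $a>0$ has $g(a)>a$. By induction all $\lambda_i\ge g(a)$, so $\mu>a$. The function
$$\frac{\lambda g'(\lambda)}{g(\lambda)}=(k-1)(r-1)\frac{\Pr(\mathrm{Po}(\lambda)=r-1)}{\psi(\lambda)}\tag{6}$$
is decreasing, because its reciprocal is a power series with positive coefficients. On $[a,\mu]$ the ratio $g(\lambda)/\lambda$ goes from above 1 to 1. So (6) is less than 1 somewhere on this interval, and hence at $\mu$. That is, $g'(\mu)<1$. Fix $\rho\in(g'(\mu),1)$ and $\gamma>0$ with $\rho\mathrm e^\gamma<1$. Then $\lambda_i-\mu=O(\rho^i)$.

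**Early rounds.** Let $L_i$ be the total degree of the light vertices of $H_i$. At most $L_i$ edges have level $i+1$, so for (5) it suffices to show $\sum_i\mathrm e^{\gamma i}L_i=O(n)$. For fixed $i$, Lemma 3 gives
$$L_i/n\to\lambda_i(q_i-q_{i+1})=O(\rho^i).$$
Hence, if $b=b(n)\to\infty$ slowly enough, then whp
$$\sum_{i\le b}\mathrm e^{\gamma i}L_i=O(n),\qquad \mathrm e^{\gamma b}L_b=o(n),$$
and $H_b$ has $N/n=\mu\psi(\mu)+o(1)$ and $n_r/n=\Pr(\mathrm{Po}(\mu)=r)+o(1)$.

Condition on such an outcome of $\mathcal F_b$. By (6), $H_b$ has $\kappa=g'(\mu)+o(1)$. Removing one copy changes $N$ and $n_r$ by at most one. So there are constants $\varepsilon,\beta>0$ such that
$$\kappa\le\rho\ \text{ and }\ n_r\ge\beta n\quad\text{after any removal of at most }\varepsilon n\text{ copies from }H_b.\tag{7}$$

**Late rounds.** Let $\tau\le\infty$ be the first $i\ge b$ with $k(L_b+\dots+L_i)>\varepsilon n$. For $b\le i<\tau$, carry out round $i+1$ by exposing the edges of the light vertices of $H_i$. This draws at most $(k-1)L_i$ partners, and (7) applies throughout.

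A heavy vertex becomes light only when a partner is drawn from it while it has exactly $r$ remaining copies. Each draw is of this kind with probability $rn_r/N$, computed from the remaining copies. Such a vertex contributes at most $r-1$ to $L_{i+1}$. Hence
$$\mathbb E[L_{i+1}\mid\mathcal F_i]\le\rho L_i\qquad\text{when }b\le i<\tau.$$
It follows that $\mathbb E[L_i\mathbf 1_{i\le\tau}]\le\rho^{i-b}L_b$, and so
$$\mathbb E\sum_{b\le i\le\tau}\mathrm e^{\gamma i}L_i\le\frac{\mathrm e^{\gamma b}L_b}{1-\rho\mathrm e^\gamma}=o(n).$$
Whp this sum is at most $\varepsilon n/k$, which forces $\tau=\infty$. This proves (5), and shows that (7) applies to the core. ∎

**Lemma 5 (below the threshold).** *If $c<c^*_{k,r}$, then whp the core is empty. Moreover, for some constant cut-off $B$, whp $\max_v|C(v)|=O(\log n)$.*

*Proof.* Here $g$ has no positive fixed point, so $\lambda_i\to0$. Since $(k,r)\ne(2,2)$, we have $r>k/(k-1)$. For $f(j)=j2^j\mathbf 1_{j\ge r}$ we have $\mathbb Ef(\mathrm{Po}(\lambda_i))=O(\lambda_i^r)$, whereas $\lambda_iq_i=\Theta(\lambda_i^{k/(k-1)})$. By Lemma 3 we can therefore fix $B$ such that whp $N_B=\Theta(n)$ and
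$$\sum_{v\text{ heavy in }H_B}\deg_B(v)\,2^{\deg_Bv}\le\frac{N_B}{6k}.\tag{8}$$

Condition on such an outcome of $\mathcal F_B$, and put $t=\lceil4\log n\rceil$. Explore $H_B$ from a heavy vertex $v$ as follows. While some heavy vertex seen so far has a remaining copy, expose the edge of that copy. Stop after at most $t$ edges.

Let $Y_j$ be the degree of the vertex of the $j$th partner drawn if that vertex is heavy in $H_B$. Put $Y_j=0$ if it is light or the exploration has stopped. At least $N_B/2$ copies always remain, so (8) gives $\mathbb E[2^{Y_j}\mid\text{past}]\le1+1/(3k)$.

Each exposed edge uses a new copy of a seen heavy vertex. So reaching $t$ edges requires $\deg_Bv+\sum_{j\le(k-1)t}Y_j\ge t$. This has probability at most
$$2^{\deg_Bv-t}\Big(1+\frac1{3k}\Big)^{(k-1)t}\le2^{\deg_Bv}(3/4)^t.$$
By (8), the sum over heavy $v$ is $O(n(3/4)^t)=o(1)$. Thus whp every exploration ends with fewer than $t$ edges, having seen at most $kt$ vertices.

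The visible arcs leaving a heavy vertex come from slots of $H_B$. So from a seen heavy vertex they lead to seen vertices. Every other vertex $u$ has level at most $B+1$, and so $|C(u)|\le B+1$ by (4). Hence $|C(v)|\le(B+1)kt$ for all $v$.

Core vertices are heavy. So any component of the core has $j<t$ edges and at most $kj/r$ vertices. The probability that $H$ contains such a subhypergraph is at most
$$\sum_{1\le j<t}m^jn^{kj/r}(kt/n)^{kj}=o(1),$$
since $1+k/r-k<0$. ∎

## 5. Separation: proof of Theorem A(a)

Let $r=2$ and $k\ge3$. Below the threshold the core is empty whp, so there is one cluster and $F=\emptyset$.

Above the threshold, condition on an outcome of $\mathcal F_\infty$ satisfying Lemma 4. The core is then a configuration model with $N\ge2\beta n$ slots and $n_2$ vertices of degree two, where $2(k-1)n_2/N\le\rho<1$.

**Cycles.** To specify a flippable cycle of length $t$ with a marked first vertex, choose a sequence of $t$ vertices of degree two and order the two copies of each. Then choose a sequence of $t$ edges, with an ordered pair of slots in each. The $2t$ copies must land in these $2t$ slots. Summing over $1\le t\le\min(n_2,N/k)$,
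$$\mathbb E|F|\le\sum_t\prod_{i=0}^{t-1}\frac{2(n_2-i)}{N-1-2i}\cdot\frac{(k-1)(N-ki)}{N-2i}\le\sum_t\Big(\frac{2(k-1)n_2}{N-1}\Big)^t=O(1).$$
So $|F|\le\xi(n)$ whp.

**Even sets.** Call a set of core vertices *even* if it occupies an even number of slots in every core edge. The *volume* of a set is its total core degree. Two solutions in different clusters differ, within the core, on an even set that is not contained in $F$. We show that all such sets are large.

For $0<u\le1$, the number of sets of core vertices with volume $2j$ is at most
$$u^{-2j}\prod_{v\in H_\infty}(1+u^{\deg_\infty v})\le u^{-2j}\exp(n_2u^2+nu^3).$$
Each of them occupies a uniformly random set of $2j$ slots. If it is even, those slots are a union of $j$ of the $(k-1)N/2$ pairs of slots that lie within an edge. By Stirling's formula, $(2j)!/j!\le2(4j/\mathrm e)^j$. So the set is even with probability at most
$$\binom{(k-1)N/2}{j}\Big/\binom N{2j}\le2\Big(\frac{2(k-1)j}{\mathrm eN}\Big)^j\Big(1-\frac{2j}N\Big)^{-2j}.$$

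Take $u^2=2(k-1)j/N$, so that $n_2u^2\le\rho j$. For a small enough constant $\delta>0$ and all $j\le\delta n$, we have $u\le1$, and the expected number of even sets of volume $2j$ is at most
$$2\exp\Big(-j\big(1-\rho-O(\sqrt{j/n})\big)\Big)\le2\,\mathrm e^{-(1-\rho)j/2}.\tag{9}$$

It remains to treat sets of bounded volume. Fix $J$. In the unconditioned hypergraph $H$, whp no $s$ vertices occupy $D$ slots of $t$ edges with $s+t<D\le2J$. Indeed, the expected number of such configurations is $O_J(n^{s+t-D})=o(1)$.

Now take an even set with $s$ vertices and volume $D\le2J$, meeting $t$ core edges. It has $D\ge2s$ and $D\ge2t$, so $D\le s+t$ forces $D=2s=2t$. Each of its vertices then has core degree two, and each of the $t$ edges meets it exactly twice. So it is a union of flippable cycles and lies in $F$.

By (9), the probability that some even set not contained in $F$ has volume at most $2\delta n$ is therefore $O(\mathrm e^{-(1-\rho)J/2})+o(1)$. Since $J$ is arbitrary, this probability tends to zero.

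Finally, $\sum_v(\deg_\infty v)^2=O(n)$ whp, by Lemma 3 with $i=0$. By Cauchy–Schwarz, a set of volume greater than $2\delta n$ has more than $\alpha n$ vertices, for a constant $\alpha>0$. ∎

## 6. Depth and connectivity

**Proposition 6.** *If $c\ne c^*_{k,r}$, then whp $\max_v|R(v)|=O(\log n)$. If also $r=2$ and $k\ge3$, then whp $|R(F)|=O(\log n)$.*

*Proof.* Apply Lemma 2 to the $n$ singletons and, when relevant, to $F$, which the skeleton determines. By a union bound, it suffices to check that whp $W=O(1)$ and $|C(A)|=O(\log n)$ for these sets $A$.

Above the threshold, take $\gamma$ from Lemma 4 and $B=n$. All spare slots of finite level are then hidden. By (3), every $U_s$ contains the core, so (5) gives $W\le kK/(\gamma\beta)$. Also by (5), every finite level is $O(\log n)$. So (4) bounds $|C(v)|$ for $v$ outside the core. No visible arc leaves a core vertex, so $C(A)=A$ for any subset $A$ of the core. Theorem A(a) gives $|F|\le\log n$ whp.

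Below the threshold, take $\gamma=1$ and $B$ from Lemma 5. That lemma bounds $|C(v)|$ and gives $F=\emptyset$. By (3), every $U_s$ contains all heavy vertices of $H_B$. By Lemma 3 there are $\Omega(n)$ of these whp. So $W\le km\,\mathrm e^B/\Omega(n)=O(1)$. ∎

**Proof of Theorem B.** Combine (2) with Proposition 6. ∎

**Proof of Theorem A(b).** Let $r=2$. By Section 2 we may assume that $H$ is simple and satisfies Proposition 6.

If $u=p(e)$, then $\ell(u)=\ell(e)$. By (1), the first slot at $u$ lies in $e$, and its other slots have smaller level. So distinct edges have distinct pivots, and the equations outside the core are triangular: taken in order of decreasing level, each determines the value of its pivot. Thus every assignment to the non-pivots that satisfies the core equations extends uniquely, and linearly, to a solution $y$.

Let $A$ be the set of non-pivots with value 1. Let $A'$ consist of $A$ together with the pivot of each finite-level edge that contains the first slot of a vertex of $A$. We claim that
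$$\operatorname{supp}(y)\subseteq R(A').$$
This is clear for non-pivots. For pivots, use induction in the order of solving. If $y_{p(e)}=1$, then some other vertex $u\in e$ has $y_u=1$, and $u\in R(A')$ by induction. If the slot of $u$ in $e$ is not its first, there is an arc $u\to p(e)$. If it is its first, then $u$ is not a pivot, so $u\in A$ and $p(e)\in A'$. This proves the claim.

The cluster of $0$ is a subspace, and the other clusters are its cosets. By linearity of the extension, it is spanned by solutions of two kinds:

- those for which $A$ is a single vertex outside the core, where $|A'|\le2$;
- those for which $A\subseteq F$, where $A'=A$ because the first slot of a core vertex has level $\infty$.

By Proposition 6, all of these have weight $O(\log n)$. The difference of two solutions in the same cluster is a sum of such vectors. Adding them one at a time gives the required sequence. ∎
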